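\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact and approximate quantum disentangled liquids in a Hubbard-like model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerics on short chains suggest that the half-filled extended Hubbard model has a ``spin band'' of non-thermal states, whose entanglement drops from a volume law to an area law when every spin is measured. We prove two results on this quantum disentangled liquid (QDL), at large $U/t$ and in the thermodynamic limit. First, a translation-invariant, SU(2)-symmetric, quasi-local correction of order $t^4/U^3$ makes the QDL exact, with $2^L$ disentangled eigenstates and a violation of eigenstate thermalization. Second, without this correction the area law fails for typical states of the band, even in the integrable Hubbard chain. The measurement leaves an entropy per site of $[\frac94+\frac{V^2}{16t^2}+o(1)](t/U)^8\ln(U/t)$.
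\end{abstract}

\maketitle

\section{Introduction}

The eigenstate thermalization hypothesis (ETH) asserts that highly excited eigenstates of a generic many-body system are locally thermal~\cite{ETH}. Grover and Fisher proposed that a clean two-component system might thermalize only in part~\cite{GF}. In their quantum disentangled liquid (QDL), eigenstates have volume-law entanglement, but measuring one component leaves the other with an area law.

Garrison, Mishmash, and Fisher found evidence for a QDL in the Hubbard chain with a nearest-neighbor repulsion $V$~\cite{GMF}. On up to 14 sites they saw a ``spin band'' whose doublon density differs from that of other eigenstates at the same energy. On 12 sites, the entanglement left after a spin measurement appeared to saturate. Ben-Zion, McGreevy, and Grover corroborated this with other entropic quantities~\cite{BMG}. Veness, Essler, and Fisher argued from the Bethe ansatz and a $t/U$ expansion that, at $V=0$, the area law holds in the thermodynamic limit~\cite{VEF}. QDL behavior has also been reported numerically in other models~\cite{Smith,NL}.

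The closest rigorous results do not address the measurement. A dressed doublon number is known to be conserved for almost exponentially long times~\cite{ADHH}, and Shiraishi and Mori showed how to embed exponentially many non-thermal eigenstates in a translation-invariant model~\cite{SM}. To our knowledge, the scaling of the post-measurement entropy of the spin band has not been established.

Here we establish it in two settings. We first construct a Hamiltonian that differs from that of Ref.~\onlinecite{GMF} by $O(t^4/U^3)$ per site, far less than the exchange $J=4t^2/U$. For it we prove each signature seen in the numerics: an exact spin band, two branches of the doublon density, a volume law before the measurement, and an area law after it. We then turn to the unmodified model and show that typical spin-band states retain a volume law after the measurement. To leading order its coefficient is
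\begin{equation}\label{eq:s}
s_*=\left(\frac94+\frac{V^2}{16t^2}\right)\left(\frac tU\right)^8\ln\frac Ut ,
\end{equation}
and no state of the band exceeds this by more than a constant factor. This corrects the area law proposed for generic spin wavefunctions in Ref.~\onlinecite{VEF}, and it shows why short chains display one.

Sections~\ref{sec:diag} and \ref{sec:model} define the diagnostic and the model. Section~\ref{sec:details} derives the local structure of the band. Section~\ref{sec:doublon} constructs the modified Hamiltonian and computes its doublon density. Section~\ref{sec:entropy} proves the entanglement results, and Sec.~\ref{sec:disc} discusses their scope.

\section{Entanglement entropy diagnostic}\label{sec:diag}

Let $P_\sigma$ project onto the outcome $\sigma$ of measuring $S^z$ on every site. Each site with $S^z=0$ is left with a charge qubit, spanned by its empty and doubly occupied states. Both have even fermion parity, so these qubits form an ordinary tensor product. For an interval $A$ of $\ell$ sites, the diagnostic of Refs.~\onlinecite{GF,GMF} is
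\begin{equation}
S_A^{c/s}(\psi)=\sum_\sigma\|P_\sigma\psi\|^2\,S_A\!\left(\frac{P_\sigma\psi}{\|P_\sigma\psi\|}\right),
\end{equation}
where $S_A$ is the von Neumann entanglement entropy. A state is quantum disentangled if $S_A$ grows linearly in $\ell$ while $S_A^{c/s}$ stays bounded.

\section{Model}\label{sec:model}

Take a ring of even length $L$. Put $\eps=t/U$, $v=V/t$, $q_j=n_j-1$, and $z_j=q_j^2$, so that $z_j$ projects onto spin zero. Up to a constant and a chemical potential, the Hamiltonian of Ref.~\onlinecite{GMF} is
\begin{gather}
H=U(D+\eps K),\qquad D=\tfrac12\sum_jz_j,\qquad K=\sum_b(T_b+V_b),\\
T_b=-\sum_{s=\uparrow,\downarrow}\big(c^\dagger_{bs}c_{b+1,s}+\mathrm{H.c.}\big),\qquad V_b=v\,q_bq_{b+1}.\nonumber
\end{gather}
At half filling $D$ counts doublons. Let $P$ project onto the space $\mathcal H_0$ of states with one electron on each site.

We use the standard strong-coupling transformation~\cite{MGY},
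\[
W=e^G,\qquad G=\sum_{k=1}^n\eps^kG_k,
\]
at any fixed order $n\ge4$. The order-$k$ term of $W^\dagger(D+\eps K)W$ has the form $K_k=[D,G_k]+R_k$, where $R_k$ involves only $G_1,\dots,G_{k-1}$. We choose $G_k=-\sum_{m\ne0}R_k^{(m)}/m$, where $R_k^{(m)}$ is the part of $R_k$ that changes $D$ by $m$. Then $[K_k,D]=0$ for $k\le n$. Each term of $G_k$ is a product of $k$ operators $T_b^{(m)}$ or $V_b$ on a connected set of bonds.

The \emph{spin band} of $H$ is $W\mathcal H_0$, as in Ref.~\onlinecite{VEF}. It is invariant up to terms of size $U\eps^{n+1}$ per site. Its effective Hamiltonian is $J\sum_j(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14)$, up to $O(U\eps^3)$ per site.

Throughout, $v$ and $n$ are fixed, $\eps>0$ is sufficiently small, and $L$ is large. Constants $C$ and symbols $O(\cdot)$ are uniform in $L$, $\ell$, and $\eps$ unless stated otherwise. The symbol $o(\cdot)$ refers to $\eps\to0$, taken after $L\to\infty$.

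\section{Analytical details}\label{sec:details}

\subsection{Locality}

Let $O$ be an even operator on an interval of $a$ sites. Its $m$-fold commutator with $G$ has at most $C^m a(a+1)\cdots(a+m-1)\le2^a(2C)^mm!$ nonzero terms. Hence
\begin{equation}\label{eq:loc}
W^\dagger OW=\sum_{k\ge0}\eps^kO_k,\qquad\|O_k\|\le2^aC^k\|O\|,
\end{equation}
where $O_k$ depends only on the terms of $G$ within distance $Ck$ of the interval.

Call $\sum_k\eps^k\sum_jO_{k,j}$ a \emph{quasi-local series} if the $O_{k,j}$ are translates of an operator with range at most $C(k+1)$ and norm at most $C^{k+1}$. By Eq.~\eqref{eq:loc}, this class is preserved under conjugation by $W$. The same holds for any other finite-range generator that is polynomial in $\eps$ and vanishes at $\eps=0$.

Let $\mathcal H_*$ denote either $\mathcal H_0$ or its total-singlet subspace, and let $\rho_0$ be the normalized projector onto it. In both cases the marginal of $\rho_0$ on any fixed number of spins tends to the maximally mixed state. For singlets, $\rho_0$ is permutation invariant, so every limit is a mixture of identical product states by the quantum de Finetti theorem~\cite{HM}. Their polarizations vanish because $\braket{\mathbf S_i\cdot\mathbf S_j}=-3/[4(L-1)]\to0$.

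Together with Eq.~\eqref{eq:loc}, this gives a law of large numbers. In the state $W\rho_0W^\dagger$, the average of a local observable over $\ell$ sites has vanishing variance as $\ell,L\to\infty$.

\subsection{Clusters}

Given $\sigma$, group the spin-zero sites into \emph{clusters} by joining those at distance at most 4. A cluster $\gamma=\{a_1<\dots<a_{2m}\}$ is \emph{regular} if it has an even number of sites and
\[
r_\gamma=\sum_i(a_{2i}-a_{2i-1})\le3 .
\]
Regular clusters have bounded diameter, so membership in one is a local property. Let $\Pi_\gamma$ project onto outcomes in which $\gamma$ is a cluster. Let $I_j$ project onto those in which $j$ lies in an irregular cluster.

Write $d_j=c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$. The pseudo-spin singlet~\cite{Yang} on sites $a,b$ is created by $[d_a-(-1)^{a-b}d_b]/\sqrt2$. Let $\ket{\gamma_0}$ be the product of these singlets on the pairs $(a_{2i-1},a_{2i})$.

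We call $\gamma$ \emph{active} if it is a translate of $\{1,2,3,4\}$ (a \emph{quartet}) or, when $v\ne0$, of $\{1,2,3,5\}$ or $\{1,3,4,5\}$. The next lemma says that, through fourth order, only active clusters have a charge state that depends on the spin wavefunction.

\begin{lemma}\label{lem}
Let $P_\Lambda$ impose single occupancy on a sufficiently large, fixed interval $\Lambda$ around $j$ or the regular cluster $\gamma$. In operator norm,
\begin{equation}\label{eq:orders}
z_jWP_\Lambda=O(\eps),\qquad I_jWP_\Lambda=O(\eps^4),\qquad\Pi_\gamma WP_\Lambda=O(\eps^{r_\gamma}).
\end{equation}
There are unit vectors $\ket{\gamma_\eps}=\ket{\gamma_0}+O(\eps)$ for which the projectors $\Pi^0_\gamma=\Pi_\gamma\ket{\gamma_\eps}\!\bra{\gamma_\eps}$ and $\Pi_\gamma^1=\Pi_\gamma-\Pi_\gamma^0$ have the following properties. If $\gamma$ is not active, $\Pi^1_\gamma WP_\Lambda=O(\eps^5)$. If it is active,
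\begin{align}
\Pi^0_\gamma WP_\Lambda&=\kappa_0\,\eps^{r_\gamma}WE_0P_\Lambda+O(\eps^{r_\gamma+1}),\label{eq:E0}\\
\Pi^1_\gamma WP_\Lambda&=\kappa_1\,\eps^4\,WE_1P_\Lambda+O(\eps^5),\label{eq:E1}\\
\Pi_\gamma W\Phi_\gamma P_\Lambda&=O(\eps^4),\qquad\Phi_\gamma\equiv E_1^\dagger E_1.\label{eq:Phi}
\end{align}
Here $(\kappa_0,\kappa_1)=(4,3)$ for a quartet and $(4\sqrt3,|v|/2)$ otherwise. The $E_y$ are SU(2)-invariant partial isometries on the interval spanned by $\gamma$, and the spin projector $\Phi_\gamma$ has normalized trace $1/16$. Moreover $E_1=u'E_0u$, where $u$ is an SU(2)-invariant unitary on the spins of that interval and $u'$ is a unitary on the charge qubits of $\gamma$.
\end{lemma}

\begin{proof}
Let $W_\Lambda=1+O(\eps)$ be the transformation for the open chain $\Lambda$. For each projector $O$ in the statement, Eq.~\eqref{eq:loc} gives $OW=WW_\Lambda^\dagger OW_\Lambda+O(\eps^5)$. It therefore suffices to expand $W_\Lambda P_\Lambda$ through fourth order.

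\emph{Structure of the expansion.} Each term is a word in at most four bond operators. We collect words with the same content into a \emph{monomial}, such as $[T_1V_2T_3]$. Since $G$ is additive over disconnected sets of bonds, a monomial factorizes over its connected components.

The number of hops on a bond has the parity of the number of spin-zero sites to its left. So the bonds inside each consecutive pair of spin-zero sites carry an odd number of hops, and all others carry an even number. This proves Eq.~\eqref{eq:orders}; the same power counting appears in Ref.~\onlinecite{VEF}.

A component contains an even number of spin-zero sites, all in one cluster. It conserves its own charge. It also commutes with the particle--hole map that fixes singly occupied sites and sends $\ket0_j\to(-1)^j\ket{\uparrow\downarrow}_j$ and $\ket{\uparrow\downarrow}_j\to-(-1)^j\ket0_j$. If it has exactly two spin-zero sites, these two symmetries force them into the pseudo-spin singlet.

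A word therefore leaves $\gamma$ in the state $\ket{\gamma_0}$ unless one of its components covers a gap between two pairs. Each bond of that gap needs two hops or a factor $V_b$, and $V_b$ gives zero unless hops touch both of its sites. Through fourth order the gap must then be a single bond. This leaves the three shapes listed above and clusters of three nearest-neighbor pairs. For all others, take $\gamma_\eps=\gamma_0$.

To evaluate monomials, note that $W_\Lambda P_\Lambda$ spans the lowest band of the finite chain up to $O(\eps^5)$. Thus $W_\Lambda P_\Lambda=\Omega\,P_\Lambda W_\Lambda P_\Lambda+O(\eps^5)$, where $\Omega$ is the wave operator of degenerate perturbation theory~\cite{Bloch}. A monomial is consequently a sum over orderings of its bond operators, with a factor $-D^{-1}$ after each one. The only corrections are terms that first return to single occupancy, which requires two hops on some bond.

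We write spin singlets as $(ij)=c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+c^\dagger_{j\uparrow}c^\dagger_{i\downarrow}$. A hop from $j$ to $i$ replaces one index $j$ by $i$, and
\[
(jj)=2d_j,\qquad(ij)(ik)=-d_i(jk),\qquad d_i(ij)=0 .
\]
Put $x=\eps v\,q_2q_3$. Summing the two orderings of $T_1$ and $T_3$ shows that $V_2$ multiplies $[T_1T_3]$ by
\begin{equation}\label{eq:jastrow}
\frac2{2+x}=1-\frac x2+O(\eps^2).
\end{equation}
For three nearest-neighbor pairs, apply this factor to $\gamma_0$ at each one-bond gap and normalize. The resulting $\gamma_\eps$ gives $\Pi^1_\gamma W_\Lambda P_\Lambda=O(\eps^5)$.

\emph{The quartet.} Let $\mathcal M$ be the sum through fourth order of the monomials on bonds $1,2,3$, projected onto four spin-zero sites. It is supported on the two spin singlets
\[
\phi_0=\tfrac12(12)(34),\qquad\phi_1=\tfrac1{\sqrt3}\big[(14)(23)+\tfrac12(12)(34)\big].
\]
Since $T_1(12)=-2(d_1+d_2)$, we have $\mathcal M\phi_0=4\eps^2\gamma_0+O(\eps^3)$. Define $\gamma_\eps\propto\mathcal M\phi_0$.

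Monomials without $T_2$ conserve the total spin of sites $1,2$, so they do not contribute to $\mathcal M\phi_1$. Only $[T_1T_2^2T_3]$ remains. It commutes with pseudo-spin, so its output lies in the span of $\gamma_0$ and the orthogonal pseudo-spin singlet $\gamma_\perp$. The configuration $d_1d_2$ has amplitude zero in $\gamma_0$ and modulus $1/\sqrt3$ in $\gamma_\perp$. It is reached only by four leftward hops, which act successively as
\[
\sqrt3\,\phi_1\to\tfrac32d_2(14)\to\tfrac32\big[d_2(13)-d_1(24)\big]\to-3d_1(23)\to-6d_1d_2 .
\]
The denominators are $1,1,1,2$. Hence $\mathcal M\phi_1$ contains $d_1d_2$ with amplitude $-\sqrt3\,\eps^4$, and $\gamma_\perp$ with amplitude $3\eps^4$ after a choice of sign.

Terms with one additional distant hop carry the factor~\eqref{eq:jastrow}. Their charge state on $\gamma$ is $\gamma_\eps+O(\eps^2)$, so they contribute $O(\eps^5)$ to Eq.~\eqref{eq:E1}. So do the remaining fourth-order terms, whose charge state is $\gamma_0$. All terms below fourth order annihilate $\phi_1$. This proves Eqs.~\eqref{eq:E0}--\eqref{eq:Phi} with $E_0=\ket{\gamma_0}\!\bra{\phi_0}$ and $E_1=\ket{\gamma_\perp}\!\bra{\phi_1}$.

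\emph{The cluster $\{1,2,3,5\}$.} The pair on $3,5$ is created from singly occupied sites by $B_1=T_4T_3$ or $B_2=T_3T_4$. Each yields the pseudo-spin singlet times an SU(2)-covariant map from three spins to one. With a spectator spin labeled 6,
\[
B_1(34)(56)=2(d_3-d_5)(46),\qquad B_2(34)(56)=(d_3-d_5)(46).
\]
Also, $B_1$ annihilates triplets on sites $3,4$. By reflection symmetry, $B_1B_1^\dagger=B_2B_2^\dagger=4$ and $B_1B_2^\dagger=2$ on the output doublet. Thus $B_\pm=B_1\pm B_2$ have norms $2\sqrt3$ and $2$, and they are supported on orthogonal doublets.

Now insert $T_1$, of norm 2, in its three possible positions. The energy $x$ is present once both $T_1$ and $T_3$ have acted. The weights of $B_1$ and $B_2$ are therefore
\[
\frac2{(2+x)^2}+\frac1{2+x}=1-\frac{3x}4+O(\eps^2),\qquad\frac2{2+x}=1-\frac x2+O(\eps^2).
\]
Apart from fourth-order terms with charge state $\gamma_0$, the amplitude is
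\[
-\eps^3\Big[\Big(1-\frac{5x}8\Big)T_1B_+-\frac x8\,T_1B_-\Big].
\]
Take $\gamma_\eps\propto(1-5x/8)\gamma_0$. The unit vector $q_2q_3\gamma_0$ is orthogonal to $\gamma_0$, so $\kappa_0=2\cdot2\sqrt3$ and $\kappa_1=(|v|/8)\cdot2\cdot2$. The projector $\Phi_\gamma$ has rank 2 on five spins. The unitary $u$ exchanges the two doublets, and $u'=\pm q_2q_3$. Reflection gives the cluster $\{1,3,4,5\}$.
\end{proof}

\section{Exact spin band and doublon results}\label{sec:doublon}

\subsection{The modified Hamiltonian}

\begin{theorem}\label{thm:band}
There is a Hamiltonian $H'$ that conserves momentum, particle number, and SU(2) spin, such that $(H'-H)/U$ is a quasi-local series beginning at order $\eps^4$. It has an exactly invariant half-filled subspace $\mathcal B$ of dimension $2^L$, itself invariant under these symmetries. Every state in $\mathcal B$ obeys
\[
S_A^{c/s}\le2\ln2\quad\text{for every interval }A .
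\]
\end{theorem}

\begin{proof}
We change $W$ so that $\sigma$ determines the charge state, and then cancel the terms of $H$ that lead out of the new band.

Let $F_j$ be the sum of $I_j$ and the projectors $\Pi_\gamma(1-\ket{\gamma_0}\!\bra{\gamma_0})$ over regular $\gamma\ni j$. The $F_j$ are commuting local projectors. Put $Q=\prod_j(1-F_j)$.

We apply the projector device of Ref.~\onlinecite{SM} to the generator. For each local term $g$ of $G$, let $Q_g$ be the product of those $1-F_j$ whose supports meet that of $g$. Then $G'=\sum_gQ_ggQ_g$ has finite range, commutes with every $F_j$, and satisfies $G'Q=QGQ$. Define
\[
W'=Ze^{G'},\qquad Z=\exp\Big(-\frac{\eps v}2\sum_{\text{quartets}}\Pi_\gamma\big[q_{a_2}q_{a_3},\ket{\gamma_0}\!\bra{\gamma_0}\big]\Big),\qquad\mathcal B=W'\mathcal H_0 .
\]

The space $e^{G'}\mathcal H_0$ lies in the range of $Q$. After measurement, any state in $\mathcal B$ is therefore a product of singlets on consecutive pairs, except that each quartet is in the state
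\[
\cos(\eps v/2)\,\gamma_0-\sin(\eps v/2)\,q_{a_2}q_{a_3}\gamma_0 .
\]
Every cut of a cluster has Schmidt rank at most 2. An interval has two ends, which proves the entropy bound.

Next compare $W'$ with $W$ as power series at fixed $L$. Words of length at most two map $\mathcal H_0$ into the range of $Q$, so $e^{G'}P=QWP$ through third order. At that order $Q$ removes only the quartet monomials $[T_1V_2T_3]$, and by Eq.~\eqref{eq:jastrow} $Z$ restores exactly these. Hence $W'P=WP$ through third order. For the quasi-local series $W'^\dagger HW'=U\sum_k\eps^k\tilde H_k$, it follows that
\begin{equation}\label{eq:off}
(1-P)\tilde H_kP=0\qquad(k\le3).
\end{equation}

To turn this into a local statement, split the 16-dimensional algebra $\mathcal A$ of one site as
\[
\mathcal A=\operatorname{span}\{1,S^x,S^y,S^z\}\oplus z\mathcal A(1-z)\oplus\mathcal Az .
\]
Expand an operator $O$ in ordered products of such factors. Let $[O]_+$ collect the products with no factor of the third type and at least one of the second. This linear map commutes with the symmetries and does not enlarge supports. On $a$ sites its norm is at most $C^a$.

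Products with a factor of the third type annihilate $P$, and the others act linearly independently on $\mathcal H_0$. Therefore $[O]_+P=(1-P)OP$, and this vanishes only if $[O]_+=0$. Also $[O]_+^\dagger P=0$. By Eq.~\eqref{eq:off},
\[
\Delta=U\sum_{k\ge4}\eps^k\big([\tilde H_k]_++[\tilde H_k]_+^\dagger\big)
\]
satisfies $\Delta P=(1-P)W'^\dagger HW'P$. Thus $H'=H-W'\Delta W'^\dagger$ preserves $\mathcal B$. It has the stated locality by Eq.~\eqref{eq:loc}, and every step respects the stated symmetries.
\end{proof}

\subsection{Doublon expectation value}

We now derive, for $H'$, the two branches conjectured in Ref.~\onlinecite{GMF}. Let $e=\braket{H'}/L$ and $n_d=\braket D/L$. Eigenstates are chosen to have definite momentum and spin.

\begin{theorem}\label{thm:eth}
Eigenstates of $H'$ in $\mathcal B$ have
\[
n_d=-e/U+O(\eps^3).
\]
Positive-temperature Gibbs states of $H'$ at half filling, with or without restriction to singlets, have
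\[
n_d=2\eps^2+e/U+o(\eps^2)\qquad\text{for }-J/5\le e\le J.
\]
At least $9^{L/8}/\mathrm{poly}(L)$ singlet eigenstates in $\mathcal B$ have $-J/7\le e\le J$, and these violate ETH.
\end{theorem}

\begin{proof}
Take a translation-invariant stationary state with $e=O(J)$, and rotate it by $W^\dagger$. In this frame let $\delta=\braket D/L$, and let $p_s$ be the probability that a bond holds a spin singlet. The Hamiltonian is $U(D+\eps K_1+\eps^2K_2)$ up to $O(U\eps^3)$ per site.

The local terms of $K_1$ and $K_2$ conserve $D$. On singly occupied sites $K_1$ vanishes, and $K_2$ is $-4$ times the sum of bond singlet projectors. Hence
\begin{equation}\label{eq:e}
e/U=\delta\,[1+O(\eps)]-4\eps^2p_s+O(\eps^3),
\end{equation}
and in particular $\delta=O(\eps^2)$. Restricting a local operator to singly occupied sites therefore changes its expectation by $O(\sqrt\delta)=O(\eps)$.

In this frame the doublon number is $W^\dagger DW=D+\eps[D,G_1]+\cdots$. Stationarity gives
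\[
\braket{[D,G_1]}=-\eps\braket{[K_1,G_1]}+O(\eps^2L)=O(\eps^2L),
\]
because every term of $[K_1,G_1]$ changes $D$. On singly occupied sites the second-order term of $W^\dagger DW$ equals $\sum_bT_b^2$, which contributes $4p_s$ per site. Thus
\begin{equation}\label{eq:nd}
n_d=\delta+4\eps^2p_s+O(\eps^3).
\end{equation}

For states in $\mathcal B$ we have $\delta=O(\eps^4)$, since the quasi-local series $W'^\dagger WDW^\dagger W'$ annihilates $P$ through third order. Equations~\eqref{eq:e} and \eqref{eq:nd} give the first branch.

The uniform mixture of singlets in $\mathcal B$ has entropy $L\ln2-O(\ln L)$ and energy density $-J/4+o(J)$. By the Gibbs variational principle, a positive-temperature state with $e\ge-J/5$ has at least this entropy. By subadditivity, its two-site marginal in the rotated frame has entropy at least $2\ln2-o(1)$. This marginal has weight $O(\eps^2)$ outside the four singly occupied states, so it tends to their uniform mixture. Hence $p_s=\frac14+o(1)$, which gives the second branch. Every $e$ in the stated range is attained, because $e\simeq U/4$ at infinite temperature.

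Finally, divide the ring into blocks of eight sites, give each block spin 4, and pair any leftover sites into singlets. This subspace contains $9^{L/8}/\mathrm{poly}(L)$ total singlets. All of them have bond-averaged singlet probability at most $\frac18+O(1/L)$, so their images under $W'$ have $e\ge-J/7$. The min--max principle gives at least as many eigenstates in $\mathcal B$ above this energy, and all of $\mathcal B$ lies below $e=J$. To leading order these eigenstates have $n_d\le\frac47\eps^2$, whereas the thermal value is at least $\frac{10}7\eps^2$.
\end{proof}

\section{Entanglement entropy diagnostic results}\label{sec:entropy}

\subsection{Modified model}

Theorem~\ref{thm:band} gives the area law after measurement. We now prove the volume law before it. As in Ref.~\onlinecite{KLW}, we take $L\to\infty$ at arbitrary fixed $\ell$.

\begin{theorem}\label{thm:vol}
Fix $\ell$ and $s<\ln2$. All but an exponentially small fraction of the eigenstates in $\mathcal B$ have $S_A>s\ell$. All but an exponentially small fraction of the ETH-violating singlets of Theorem~\ref{thm:eth} have $S_A>\ell/4$.
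\end{theorem}

\begin{proof}
We count as in universal data compression~\cite{JHHH}. Choose $0<s<s'<s''$. By compactness there is a finite set of even, full-rank density matrices $\tau$ on $\ell$ sites with the following property: any even $\rho_A$ with entropy at most $s\ell$ obeys $-\Tr\rho_A\ln\tau\le s'\ell$ for one of them.

Let $O_\tau\ge0$ be the sum of $-\ln\tau$ over $\lfloor L/\ell\rfloor$ disjoint blocks. A momentum eigenstate assigned to $\tau$ has $\braket{O_\tau}\le s'L$. By Markov's inequality it has weight at least $1-s'/s''$ in the subspace where $O_\tau\le s''L$. That subspace has dimension at most $4^\ell e^{s''L}$, because $\Tr e^{-O_\tau}\le4^\ell$.

The number of orthonormal momentum eigenstates with $S_A\le s\ell$ is therefore at most an $L$-independent multiple of $e^{s''L}$. Both claims follow, the second because $\frac18\ln9>\frac14$.
\end{proof}

\subsection{Original model: a bound for every state}

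Put $\lambda_\gamma=(8-2r_\gamma)\ln(1/\eps)$. Summing over the active shapes gives
\begin{equation}\label{eq:sum}
\frac{\eps^8}{16}\sum_{\text{shapes}}\lambda_\gamma\kappa_1^2=\frac{4\cdot9+2\cdot2\cdot v^2/4}{16}\,\eps^8\ln\frac1\eps=s_* .
\end{equation}

\begin{theorem}\label{thm:upper}
Let $\psi=W\chi$, where $\bra\chi z_j\ket\chi=O(\eps^{10})$ for all $j$. Then
\begin{equation}\label{eq:upper}
S_A^{c/s}(\psi)\le\eps^8\sum_{\text{active }\gamma\subset A}\lambda_\gamma\kappa_1^2\bra\chi\Phi_\gamma\ket\chi+C\eps^8\ell+C\eps^2\le(16s_*+C\eps^8)\ell+C\eps^2 .
\end{equation}
\end{theorem}

This covers every state of the spin band. It also covers any exact eigenstate of $H$ that agrees locally with the strong-coupling expansion through fourth order.

\begin{proof}
Use $S(\rho)\le-\Tr\rho\ln\tau$ for each outcome $\sigma$, with the following product state $\tau$. On each regular cluster inside $A$, give $\gamma_\eps$ the weight $1-\eps^{8-2r_\gamma}$ and spread the remainder evenly over its orthogonal complement. Make every other charge qubit in $A$ maximally mixed. Averaging over $\sigma$ gives
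\[
S_A^{c/s}\le\sum_{\gamma\subset A}\Big[2\eps^{8-2r_\gamma}\braket{\Pi_\gamma^0}+(\lambda_\gamma+C)\braket{\Pi_\gamma^1}\Big]+\ln2\sum_{j\in A}\braket{I_j}+\ln2\sum_{j\in\partial A}\braket{z_j}.
\]
Here $\partial A$ is a bounded neighborhood of the two ends, which accounts for regular clusters that straddle them. Since $\chi=P_\Lambda\chi+O(\eps^5)$, Lemma~\ref{lem} applies to every term and gives Eq.~\eqref{eq:upper}.
\end{proof}

\subsection{Original model: the volume law}

In a QDL the measured component is meant to be ergodic~\cite{GF}, so we consider random spin wavefunctions. They may have very sharply defined energy.

\begin{theorem}\label{thm:typ}
Let $\ell,L\to\infty$ with $\ell\le L/2$. Split $\mathcal H_*$ in any way into $M\le e^{\eps^8\ell}$ orthogonal subspaces. Choose one with probability proportional to its dimension, and draw $\chi$ uniformly from its unit sphere. Then the lower and upper limits of $\mathbb E\,S_A^{c/s}(W\chi)/\ell$ both equal $[1+o(1)]\,s_*$.
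\end{theorem}

At the half cut, the subspaces can be spectral windows of the effective spin Hamiltonian whose widths are exponentially small in $L$.

\begin{proof}
The upper bound follows from Eqs.~\eqref{eq:sum} and \eqref{eq:upper}, since $\mathbb E\ket\chi\!\bra\chi=\rho_0$ and $\Tr\rho_0\Phi_\gamma\to1/16$.

For the lower bound we regard $\chi$ as the result of a random measurement on a reference system, an idea from the theory of entanglement of assistance~\cite{SVW}. Let $R$ be a second copy of the $L$ spins, let $\mathcal N=\dim\mathcal H_*$, and set
\[
\Psi=\mathcal N^{-1/2}\sum_iW\ket i\otimes\ket{\bar i}.
\]
The sum runs over an orthonormal basis of $\mathcal H_*$, and the bar denotes complex conjugation.

For active $\gamma$ define $Y_\gamma=\Pi_\gamma^1\otimes1$ and $X_\gamma=\Pi_\gamma\otimes\Phi_\gamma^T$. These projectors commute with one another and with $P_\sigma$, so they are jointly distributed random variables in $\Psi$. Since $\Phi_\gamma$ commutes with $\rho_0$, applying $\Phi_\gamma^T$ to $R$ is the same as applying $\Phi_\gamma$ before $W$. Lemma~\ref{lem} then gives, for large $L$,
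\begin{gather}
p_\gamma\equiv\braket{\Pi^0_\gamma}=\tfrac1{16}\kappa_0^2\eps^{2r_\gamma}[1+O(\eps)],\qquad w_\gamma\equiv\braket{Y_\gamma}=\tfrac1{16}\kappa_1^2\eps^8[1+O(\eps)],\label{eq:pw}\\
\braket{X_\gamma}=O(\eps^8),\qquad\braket{Y_\gamma(1-X_\gamma)}=O(\eps^{10}).\label{eq:XY}
\end{gather}

\emph{Step 1: the measurement does not reveal the $Y_\gamma$.} By Eqs.~\eqref{eq:E0} and \eqref{eq:E1}, the state of the chain conditioned on $\Pi^y_\gamma$ is within $O(\eps)$ in trace norm of the normalized state $WE_y\rho_0E_y^\dagger W^\dagger$. Extend $u'$ by the identity outside the range of $\Pi_\gamma$. We have $[u,\rho_0]=0$, and $[W,u']=O(\eps)$ by Eq.~\eqref{eq:loc}. The two conditional states are therefore related by $u'$ up to $O(\eps)$.

Order the possible active clusters in $A$, and let $\zeta$ consist of $\sigma$ and all $Y_{\gamma'}$ with $\gamma'<\gamma$. These observables commute with $u'$. Hence the distributions $\mu_0$ and $\mu_1$ of $\zeta$ in the two conditional states differ by $O(\eps)$ in total variation.

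The inequality $\Pr(Y_\gamma=1|\zeta)>2w_\gamma/p_\gamma$ implies $\mu_1(\zeta)>2\mu_0(\zeta)$. On this set $\mu_1\le2(\mu_1-\mu_0)$, so its $\mu_1$-measure is $O(\eps)$. Call an occurrence of $Y_\gamma=1$ exceptional if $\zeta$ lies in this set. The expected number of exceptional occurrences is $O(\eps^9\ell)$.

Let $y$ denote all the values $Y_\gamma$ in $A$. By the chain rule, each non-exceptional occurrence contributes at least $\ln(p_\gamma/2w_\gamma)\ge\lambda_\gamma-C$ to $-\ln\Pr(y|\sigma)$, and all other contributions are non-negative. By the law of large numbers and Eqs.~\eqref{eq:sum} and \eqref{eq:pw}, $\sum_\gamma\lambda_\gamma Y_\gamma$ concentrates at $[1+O(\eps)]s_*\ell$. Now apply Markov's inequality to the exceptional occurrences and to Eq.~\eqref{eq:XY}. With probability $1-o(1)$,
\begin{equation}\label{eq:good}
\Pr(y|\sigma)\le e^{-[1-o(1)]s_*\ell},\qquad\sum_{\gamma\subset A}X_\gamma\le\eps^8\ell\sqrt{\ln(1/\eps)},\qquad\sum_{\gamma\subset A}Y_\gamma(1-X_\gamma)\le\eps^9\ell .
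\end{equation}

\emph{Step 2: both charge marginals have small eigenvalues.} Let $\Gamma_A$ project onto the event~\eqref{eq:good}. Let $\Gamma_{\bar A}$ do the same for an interval of length $\ell$ in the complement $\bar A$. Then $\Psi'=\Gamma_A\Gamma_{\bar A}\Psi$ obeys $\|\Psi-\Psi'\|^2=o(1)$. Write $p_\sigma=\|P_\sigma\Psi\|^2$. Let $\rho_{\sigma,A}$ and $\rho'_{\sigma,A}$ be the unnormalized marginals of $P_\sigma\Psi$ and $P_\sigma\Psi'$ on the charge qubits of $A$.

Fix $\sigma$ and the values $\xi$ of the $X_\gamma$ in $A$. There are at most $3\ell$ possible clusters, so the set $\mathcal L_\xi$ of $y$ allowed by Eq.~\eqref{eq:good} has size at most
\[
\nu=2^{\eps^8\ell\sqrt{\ln(1/\eps)}}\sum_{i\le\eps^9\ell}\binom{3\ell}i=e^{o(s_*)\ell}.
\]
Let $Y^y$ project onto the values $y$, and put $Y^{\mathcal L}=\sum_{y\in\mathcal L}Y^y$. Decompose $\rho_{\sigma,A}=\sum_\xi\rho_\xi$ according to the outcome $\xi$, which is measured on $R$. Dropping $\Gamma_{\bar A}$ can only increase the marginal on $A$, because it acts on systems that are traced out. Thus
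\[
\rho'_{\sigma,A}\le\sum_\xi Y^{\mathcal L_\xi}\rho_\xi Y^{\mathcal L_\xi}\le\nu\sum_\xi\sum_{y\in\mathcal L_\xi}Y^y\rho_\xi Y^y\le\nu\sum_{y\in\cup_\xi\mathcal L_\xi}Y^y\rho_{\sigma,A}Y^y ,
\]
where the middle step is the Cauchy--Schwarz (pinching) inequality. The last sum is block diagonal, and block $y$ has trace $p_\sigma\Pr(y|\sigma)$. The same argument applies to $\bar A$, so
\begin{equation}\label{eq:min}
\|\rho'_{\sigma,A}\|,\ \|\rho'_{\sigma,\bar A}\|\le p_\sigma e^{-m},\qquad m=[1-o(1)]s_*\ell .
\end{equation}

\emph{Step 3: pure states.} Define
\[
\varphi_\sigma=P_\sigma W\chi=\sqrt{\mathcal N}\bra{\bar\chi}P_\sigma\ket\Psi,\qquad\varphi'_\sigma=\sqrt{\mathcal N}\bra{\bar\chi}P_\sigma\ket{\Psi'}.
\]
Then $\mathbb E\sum_\sigma\|\varphi_\sigma-\varphi_\sigma'\|^2\le\|\Psi-\Psi'\|^2=o(1)$.

Let subspace $\alpha$ have dimension $\mathcal N_\alpha$. Project $R$ in $P_\sigma\Psi'$ onto the conjugate of this subspace, and call the resulting marginals $\rho'_{\sigma\alpha,A}$ and $\rho'_{\sigma\alpha,\bar A}$. They still obey Eq.~\eqref{eq:min}, and their traces $p'_{\sigma\alpha}$ satisfy $\sum_{\sigma,\alpha}p'_{\sigma\alpha}\le1$. Within the subspace, $\mathbb E_\alpha(\ket\chi\!\bra\chi)^{\otimes2}=(1+\mathrm{SWAP})/[\mathcal N_\alpha(\mathcal N_\alpha+1)]$. The marginal $\varphi'_{\sigma,A}$ of $\varphi'_\sigma$ therefore obeys
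\begin{equation}\label{eq:purity}
\mathbb E_\alpha\Tr(\varphi'_{\sigma,A})^2\le\frac{\mathcal N^2}{\mathcal N_\alpha^2}\Big[\Tr(\rho'_{\sigma\alpha,A})^2+\Tr(\rho'_{\sigma\alpha,\bar A})^2\Big]\le\frac{2\mathcal N^2}{\mathcal N_\alpha^2}\,p_\sigma p'_{\sigma\alpha}e^{-m}.
\end{equation}

Put $k=\lfloor e^{m-2\eps^8\ell}\rfloor$, and let $f(\varphi)$ be the sum of the $k$ largest squared Schmidt coefficients of $\varphi$. Then $\sqrt f$ is a norm bounded by $\|\varphi\|$, and $f(\varphi)\le\sqrt{k\Tr\varphi_A^2}$. Equation~\eqref{eq:purity} and the Cauchy--Schwarz inequality give
\[
\mathbb E\sum_\sigma f(\varphi'_\sigma)\le\sqrt{2ke^{-m}}\sum_{\sigma,\alpha}\sqrt{p_\sigma p'_{\sigma\alpha}}\le\sqrt{2kMe^{-m}}\to0 .
\]
Since $f(\varphi)\le2f(\varphi')+2\|\varphi-\varphi'\|^2$, we obtain $\mathbb E\sum_\sigma f(\varphi_\sigma)=o(1)$. In a normalized state every Schmidt weight after the first $k$ is at most $1/k$. Hence
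\[
\mathbb E\,S_A^{c/s}\ge\Big[1-\mathbb E\sum_\sigma f(\varphi_\sigma)\Big]\ln k=[1-o(1)]\,s_*\ell .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The volume law has a simple origin. Four spins can form two singlets, and so can four charge qubits. Virtual hopping records which spin singlet was present in the charge state of a quartet, where the spin measurement cannot read it. Quartets occur at finite density, so they inherit an extensive amount of entanglement from the spins.

This is consistent with the amplitude estimates of Ref.~\onlinecite{VEF}. Those estimates make the measured state nearly a product of dimers at fixed $L$ and small $t/U$, but the approximation is not uniform in $L$. By Theorem~\ref{thm:upper}, the diagnostic stays below one until $\ell$ is of order $(U/t)^8/\ln(U/t)$. For orientation, inserting the couplings $U=4t$ and $V=3t/4$ of Ref.~\onlinecite{GMF} into Eq.~\eqref{eq:s} gives about $5\times10^{-5}$ per site, which would look like saturation on twelve sites.

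The two sets of results meet at the same order. A correction of size $t^4/U^3$ produces an exact QDL. The proof of Theorem~\ref{thm:typ} uses only $G_1,\dots,G_4$ and the locality of higher terms, so no finite-range, translation-invariant correction of order $t^5/U^4$ removes the volume law from the perturbative band.

The results have three limitations. They are asymptotic in $U/t$, and we have not shown that $U=4t$ lies in their range. Theorem~\ref{thm:typ} concerns typical states in narrow windows of the band; it does not treat individual eigenstates, nor decide whether $H$ itself has an exact spin band. Finally, $H'$ is tuned and has exponentially decaying tails. Its construction allows any fixed $V/t$ and makes no use of integrability, but we have not proved that it lacks further conserved quantities. Whether a QDL can be stable under arbitrary local perturbations remains open.

\end{document}
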